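\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb F}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Towards Zaremba's conjecture in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continued fractions with a prescribed denominator over a finite field of characteristic two. We prove the polynomial Zaremba conjecture for denominators with a bounded number of distinct prime factors, of arbitrary degrees and multiplicities. Over $\BF_2$ we obtain the constant conjectured by Mesirov and Sweet when there are two prime factors, both of degree at least three. We do not prove the conjecture for all denominators, and we show where the method stops.
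\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continued fractions with a prescribed denominator}
Let $k=\BF_q$ be a finite field, and let $f\in k[x]$ be a monic polynomial of degree $d\geq1$. For $g$ coprime to $f$ with $\deg g<d$ we have a continued fraction expansion $g/f=[0;c_1,\dots,c_s]$. Its partial quotients $c_i$ are nonconstant polynomials, and $\sum\deg c_i=d$. We set
$$z(f):=\min_g\ \max_i\ \deg c_i.$$
The {\em polynomial Zaremba conjecture} asserts that $z(f)$ is bounded independently of $f$. More precisely, one expects $z(f)=1$ for $q>2$, and Mesirov and Sweet~\cite{ms} conjectured $z(f)\leq2$ for $q=2$. We refer to~\cite{ma} for a survey. Proofs of the original conjecture for integers have recently been announced in~\cite{sh,zh}; we make no use of them.

A count of the bad numerators gives $z(f)\leq\log_qd+O(1)$, cf.~\cite{ni}. For fields which are large compared with $d$, the equality $z(f)=1$ was proved by Blackburn~\cite{bl}, and Friesen~\cite{fr} extended the range to $q\geq2d$. For $q=2$, Mesirov and Sweet proved that $z(f)=1$ if $f$ is irreducible. Lauder extended this to the powers of an irreducible polynomial, see~\cite{la} and~\cite[4.2.2]{ma}.

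\subsection{Few prime factors}
From now on $q=2^r$. A {\em prime} is a monic irreducible polynomial, and $\omega=\omega(f)$ is the number of distinct primes dividing $f$. Our main result (Theorem~\ref{main}) is the inequality
\begin{equation}\label{bound}
z(f)\leq4\lceil2\omega/r\rceil-2,
\end{equation}
valid for every $f$. In particular, over $\BF_2$ we have $z(f)\leq8\omega-2$. Neither the degrees nor the multiplicities of the prime factors enter the bound. Hence Zaremba's conjecture holds on any set of denominators on which $\omega$ is bounded.

For $q=2$ and $f=P_1^{m_1}P_2^{m_2}$ with $\deg P_1,\deg P_2\geq3$ we obtain the conjectured bound $z(f)\leq2$ (Theorem~\ref{two}).

\subsection{Many prime factors}
Two further results involve no restriction on $\omega$. First, for squarefree $f$ we can replace $\omega$ by the dimension of the space of idempotents modulo $f$ of degree less than $d-N$. The price is that we lose control of the last partial quotients, of total degree about $N$ (Theorem~\ref{bulk}). Second, suppose that $f$ has coefficients in a subfield over which $k$ is quadratic, and that all its prime factors over this subfield have odd degrees. Then $z(f)\leq2$, and $z(f)=1$ if no linear factor is repeated (Theorem~\ref{odd}).

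These results fall short of the full conjecture. In fact, our criterion cannot give a bound of smaller order than~\eqref{bound} for all $f$ (Proposition~\ref{limit}).

\subsection{Relation to Riccati equations}
Baum and Sweet~\cite{bs} described all the series over $\BF_2$ with linear partial quotients. Their description amounts to a Riccati equation with singularities at $x=0,1$, see~\cite[Section~4]{hl}, and it underlies the theorem of~\cite{ms}. The idea of bounding rational approximations by substituting them into a differential equation is due to Kolchin~\cite{ko} and Osgood~\cite{os}. Recently Niedbala Giraudin~\cite{gi} considered the traces of the residues of $dx/(x(x+1)f)$. He proposed their vanishing as a criterion for $z(f)=1$ over $\BF_2$, and observed that the residue theorem then accounts for the case $\omega=1$.

We use the same local invariants, but we let the equation depend on $f$. An equation is specified by a rational function $n/D$. It is solvable modulo $f$ if $\omega$ invariants vanish, and it has no rational solution if some other invariant does not vanish. The invariants are additive in $n/D$, so both requirements can be met by the pigeonhole principle. Apart from Dirichlet's theorem in the last section, the proofs are self-contained.

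\subsection{Contents}
Section~\ref{cartier} introduces the Cartier operator and the local invariants. In Section~\ref{riccati} we define certificates for $f$, and show that a certificate produces a numerator with small partial quotients. In Section~\ref{exist} we construct certificates and deduce the theorems. Section~\ref{stop} is devoted to the limit of the method.

\section{The Cartier operator}\label{cartier}

\subsection{Notation}
We set $A=k[x]$ and $K=k(x)$, and we denote the trace $k\to\BF_2$ by $\Tr$. Since $k$ is perfect, any $h\in K$ is uniquely written as $h_0^2+xh_1^2$ with $h_0,h_1\in K$. We define $\partial h:=h_1$, so that $h\,dx\mapsto\partial h\,dx$ is the Cartier operator. The map $\partial$ is additive, and
\begin{equation}\label{rules}
(\partial h)^2=h',\qquad \partial(a^2h)=a\,\partial h\qquad(a,h\in K).
\end{equation}
On polynomials it is given by $\partial(\sum b_ix^i)=\sum b_{2i+1}^{1/2}x^i$. Hence
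\begin{equation}\label{degree}
\partial A\subset A,\qquad 2\deg\partial b\leq\deg b-1\qquad(b\in A).
\end{equation}

\subsection{Local invariants}
For a prime $P$ and $m\geq1$ we set
$$W_{P,m}:=\{b/P^m:\ b\in A,\ \deg b<m\deg P\},\qquad W_P:=\bigcup_mW_{P,m}.$$
Partial fractions give a decomposition $K=A\oplus\bigoplus_PW_P$. We denote the component of $h$ in $W_P$ by $h_P$. Writing an element of $W_{P,m}$ with the denominator $P^{2\lceil m/2\rceil}$, we see from~\eqref{rules} and~\eqref{degree} that
\begin{equation}\label{pole}
\partial W_{P,m}\subset W_{P,\lceil m/2\rceil}.
\end{equation}
In particular, $(\partial h)_P=\partial(h_P)$.

Let $\res h\in k$ be the coefficient of $x^{-1}$ in the expansion of $h$ in $k((x^{-1}))$. We define
$$\inv_Ph:=\Tr(\res h_P)\in\BF_2.$$
This invariant is additive, and it vanishes if $h$ has no pole at $P$. Since polynomials do not contribute to $\res$, we have
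\begin{equation}\label{sum}
\sum_P\inv_Ph=\Tr(\res h).
\end{equation}

\begin{Prop}\label{local}
{\rm (a)} We have $\inv_P(h+\partial h)=0$ for every $h\in K$ and every prime $P$.

{\rm (b)} If $\phi\in W_{P,m}$ and $\inv_P\phi=0$, then the equation $\eta+\partial\eta=\phi$ has exactly two solutions $\eta\in W_{P,m}$.
\end{Prop}

\begin{proof}
(a) Write $h_P=b/P^{2l}$, and put $e=l\deg P$. Then $\res h_P$ is the coefficient of $x^{2e-1}$ in $b$. Since $\partial h_P=\partial b/P^l$, the number $\res(\partial h_P)$ is the coefficient of $x^{e-1}$ in $\partial b$, that is $(\res h_P)^{1/2}$. An element of $k$ has the same trace as its square root.

(b) Let us find the kernel of the $\BF_2$-linear endomorphism $1+\partial$ of $W_{P,m}$. By~\eqref{pole}, it lies in $W_{P,1}$. By~\eqref{rules}, $\eta=b/P$ lies in the kernel if and only if $\eta'=\eta^2$, that is $b'P+bP'=b^2$. Reduction modulo $P$ gives $b=0$ or $b=P'$. Both values do satisfy the equation since $P''=0$, and they are distinct since $P$ is separable. Thus the kernel has order~2, and the image has index~2.

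By (a), the image lies in the kernel of $\inv_P$. The latter has index~2 as well, since $\inv_P(cx^{\deg P-1}/P)=\Tr c$ for $c\in k$. So the two subgroups coincide.
\end{proof}

\subsection{Idempotents}\label{idem}
Let $\Omega$ be the set of primes dividing $f$. For $h\in K$ we define the vector
$$\sigma(h):=(\inv_P(h/f))_{P\in\Omega}\in\BF_2^\Omega.$$
The idempotents of $A/fA$ are indexed by the subsets $I\subset\Omega$. We represent them by polynomials $\epsilon_I$ of degree less than $d$. Thus, if $P^m$ exactly divides $f$, then $\epsilon_I\equiv1\bmod P^m$ for $P\in I$, and $\epsilon_I\equiv0\bmod P^m$ for $P\notin I$. The idempotents form an $\BF_2$-vector space of dimension $\omega$.

For $0\leq N<d$ we denote by $\iota_N(f)$ the dimension of the subspace of idempotents of degree less than $d-N$. This subspace contains $\epsilon_\Omega=1$, so $\iota_N(f)\geq1$. Also, $\iota_0(f)=\omega$.

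\begin{Lem}\label{dual}
The subspace $Y_N:=\{\sigma(b):\ b\in A,\ \deg b<N\}$ has codimension $\iota_N(f)$ in $\BF_2^\Omega$. The sum of the coordinates vanishes on $Y_N$.
\end{Lem}

\begin{proof}
Let $b\in A$ and $I\subset\Omega$. The function $b\epsilon_I/f$ has the same polar parts as $b/f$ at the primes of $I$, and has no poles at the other primes. By~\eqref{sum},
$$\sum_{P\in I}\inv_P(b/f)=\Tr\res(b\epsilon_I/f).$$
The trace form is nondegenerate. Hence the right hand side vanishes for all $b$ of degree less than $N$ if and only if the coefficients of $x^{-1},\dots,x^{-N}$ in $\epsilon_I/f$ vanish, that is $\deg\epsilon_I<d-N$. This identifies the annihilator of $Y_N$, and both claims follow.
\end{proof}

\section{A Riccati form without zeros}\label{riccati}

\subsection{The Euclidean algorithm}\label{euclid}
Let $g/f=[0;c_1,\dots,c_s]$, where $g$ is coprime to $f$ and $\deg g<d$. We set $(u_0,v_0)=(0,f)$, $(u_1,v_1)=(1,g)$, and
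$$(u_{i+1},v_{i+1})=c_i(u_i,v_i)+(u_{i-1},v_{i-1}).$$
In characteristic two the $v_i$ are the remainders of the Euclidean algorithm. For $1\leq i\leq s$ the polynomials $u_i,v_i$ are nonzero, $v_i\equiv gu_i\bmod f$, and
\begin{equation}\label{uv}
\deg u_i=\sum_{l<i}\deg c_l,\qquad \deg v_i=d-\sum_{l\leq i}\deg c_l.
\end{equation}
In particular, $\deg u_i+\deg v_i=d-\deg c_i$.

\begin{Def}\label{cert}
A {\em certificate} for $f$ is a pair $(D,n)$ of polynomials, with $D$ monic and coprime to $f$, such that the function $\phi=n/(Df)$ has the following properties:

(a) $\inv_P\phi=0$ for every prime $P$ dividing $f$;

(b) $\inv_\pi\phi=1$ for some prime $\pi$.
\end{Def}

Note that (b) implies $n\ne0$. The prime $\pi$ must divide $D$, so $\deg D\geq1$.

\begin{Prop}\label{crit}
Let $(D,n)$ be a certificate for $f$. Then there are a divisor $\delta$ of $n$, all of whose prime factors are repeated factors of $f$, and a polynomial $g$ coprime to $f$ with $\deg g<d$, such that every partial quotient of $g/f=[0;c_1,\dots,c_s]$ satisfies
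\begin{equation}\label{either}
\deg c_i\leq\deg D+\deg\delta-1\qquad\text{or}\qquad\sum_{l\geq i}\deg c_l\leq\deg n.
\end{equation}
In particular, $z(f)\leq\max(\deg D+\deg\delta-1,\ \deg n)$.
\end{Prop}

\begin{proof}
We start with the construction of $g$. If $P^m$ exactly divides $f$, then $\phi_P\in W_{P,m}$. By Definition~\ref{cert}(a) and Proposition~\ref{local}(b), the equation $\eta_P+\partial\eta_P=\phi_P$ has two solutions in $W_{P,m}$. We choose a nonzero one. We set
$$\eta:=\sum_{P\in\Omega}\eta_P,\qquad G:=Df\eta\in A.$$
The function $\eta+\partial\eta+\phi$ is obtained from $\phi$ by deleting its polar parts at the primes of $f$, so it lies in $D^{-1}A$. Multiplying it by $Df$ and using~\eqref{rules}, we get
\begin{equation}\label{congr}
\partial(DfG)+G+n\equiv0\bmod f.
\end{equation}

Let $\delta:=\gcd(G,f)$. Since $\delta^2$ divides $DfG$, the polynomial $\delta$ divides $\partial(DfG)$. By~\eqref{congr}, it divides $n$. If $P$ is a simple factor of $f$, then $\eta$ has a pole at $P$, so $P$ does not divide $G$. Thus all the prime factors of $\delta$ are repeated factors of $f$.

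There is $g$ coprime to $f$, of degree less than $d$, such that $G\equiv\delta g\bmod f$. Indeed, it suffices to define $g$ modulo each $P^m$ exactly dividing $f$. If $P^m$ divides $G$, we take $g\equiv1$. Otherwise $G/\delta$ is coprime to $P$, and we take $g\equiv G/\delta$.

To estimate the partial quotients of $g/f$ we consider the form
$$\Phi(u,w):=\partial(Dfuw)+w+nu.$$

\begin{Lem}\label{liouville}
Let $u,w\in A$, where $u\ne0$ and $w\equiv Gu\bmod f$. Then $\Phi(u,w)$ is a nonzero multiple of $f$.
\end{Lem}

\begin{proof}
Write $w=Gu+fp$ with $p\in A$. By~\eqref{rules},
$$\Phi(u,w)=u\bigl(\partial(DfG)+G+n\bigr)+f\bigl(\partial(Dup)+p\bigr).$$
This is divisible by $f$ according to~\eqref{congr}. On the other hand, for $h=w/(Dfu)$ we have
$$\frac{\Phi(u,w)}{Dfu}=\partial h+h+\phi.$$
By Proposition~\ref{local}(a) and Definition~\ref{cert}(b), the right hand side has invariant $1$ at $\pi$. Hence it is nonzero.
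\end{proof}

Now let $(u_i,v_i)$, $1\leq i\leq s$, be the pairs of Section~\ref{euclid}. We have $\delta v_i\equiv Gu_i\bmod f$, so $\deg\Phi(u_i,\delta v_i)\geq d$ by the lemma. At least one of the three terms of $\Phi(u_i,\delta v_i)$ therefore has degree at least $d$.

If it is the first term, then~\eqref{degree} and~\eqref{uv} give
$$2d\leq\deg D+d+\deg\delta+(d-\deg c_i)-1,$$
which is the first inequality of~\eqref{either}. If it is the second term, then $\deg c_i\leq d-\deg v_i\leq\deg\delta$. The first inequality holds again, because $\deg D\geq1$. If it is the third term, then $\sum_{l\geq i}\deg c_l=d-\deg u_i\leq\deg n$, which is the second inequality.
\end{proof}

\section{Existence of certificates}\label{exist}

\subsection{One auxiliary pole}\label{aux}
Let $\pi$ be a prime not dividing $f$. The map $b\mapsto(b/(\pi f))_\pi$ is a bijection from the polynomials of degree less than $\deg\pi$ onto $W_{\pi,1}$. So we can choose
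$$h_\pi=b_\pi/\pi,\qquad\deg b_\pi<\deg\pi,\qquad\inv_\pi(h_\pi/f)=1.$$
The function $h_\pi/f$ has degree at most $-2$, so $\res(h_\pi/f)=0$. By~\eqref{sum}, the coordinates of $\sigma(h_\pi)$ add up to $1$. Thus $(\pi,b_\pi)$ is never a certificate, and we have to combine two poles.

\begin{Prop}\label{pigeon}
Let $0\leq N<d$, and let $S$ be a set of more than $2^{\iota_N(f)-1}$ primes not dividing $f$. Then $f$ has a certificate $(D,n)$ such that $D$ is a product of two distinct primes of $S$, and $\deg n\leq\deg D+N-1$.
\end{Prop}

\begin{proof}
By Lemma~\ref{dual}, the vectors of $\BF_2^\Omega$ with coordinate sum $1$ form exactly $2^{\iota_N(f)-1}$ cosets of $Y_N$. Hence there are distinct $\pi_1,\pi_2\in S$ and a polynomial $b$ of degree less than $N$ such that $\sigma(h_{\pi_1})+\sigma(h_{\pi_2})=\sigma(b)$. Here $b=0$ if $N=0$. We set
$$D:=\pi_1\pi_2,\qquad n:=D(h_{\pi_1}+h_{\pi_2}+b).$$
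Then $\sigma(n/D)=0$, which is Definition~\ref{cert}(a). The function $(h_{\pi_2}+b)/f$ has no pole at $\pi_1$, so Definition~\ref{cert}(b) holds with $\pi=\pi_1$. The bound on $\deg n$ follows from $\deg h_{\pi_i}\leq-1$ and $\deg b\leq N-1$.
\end{proof}

\begin{Thm}\label{main}
Let $k=\BF_{2^r}$, and let $f\in k[x]$ be monic with $\omega\geq1$ distinct prime factors. Suppose that more than $2^{\omega-1}$ primes of degree at most $j$ do not divide $f$. Then $z(f)\leq4j-2$. If $f$ has no repeated prime factor of degree less than $2j$, then $z(f)\leq2j-1$.

The hypothesis always holds for $j=\lceil2\omega/r\rceil$.
\end{Thm}

\begin{proof}
Proposition~\ref{pigeon} with $N=0$ gives a certificate with $\deg D\leq2j$ and $\deg n\leq2j-1$. We apply Proposition~\ref{crit}. Since $\delta$ divides $n$, we have $\deg\delta\leq2j-1$, and the first bound follows. Under the additional assumption no repeated prime factor of $f$ can divide $n$. So $\deg\delta=0$, and the second bound follows.

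Now let $j=\lceil2\omega/r\rceil$. Since $2^\omega\geq2^{\omega-1}+\omega$, it suffices to find more than $2^\omega$ primes of degree at most $j$. If $j=1$, there are $q\geq4^\omega$ of them. If $j>1$, the factorization of $x^{q^j}-x$ provides more than $q^j/j$ of them. The sequence $2^m/m$ is nondecreasing for $m\geq1$, so
$$\frac{q^j}{j}\geq\frac{2^{rj}}{rj}\geq\frac{4^\omega}{2\omega}\geq2^\omega.$$
This completes the proof.
\end{proof}

\begin{Thm}\label{two}
Let $P_1,P_2\in\BF_2[x]$ be primes of degree at least $3$, and let $m_1,m_2\geq1$. Then $z(P_1^{m_1}P_2^{m_2})\leq2$.
\end{Thm}

\begin{proof}
We apply Proposition~\ref{pigeon} with $N=0$ and $S=\{x,\ x+1,\ x^2+x+1\}$. It gives a certificate with $\deg D\leq3$ and $\deg n\leq2$. Neither $P_1$ nor $P_2$ divides $n$, so $\deg\delta=0$ in Proposition~\ref{crit}.
\end{proof}

\subsection{A final segment}
For $N>0$ the set $S$ in Proposition~\ref{pigeon} may be much smaller than $2^{\omega-1}$. The resulting increase of $\deg n$ affects only the end of the continued fraction, provided $f$ is squarefree.

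\begin{Thm}\label{bulk}
Let $f$ be squarefree, and let $0\leq N<d$. Suppose that more than $2^{\iota_N(f)-1}$ primes of degree at most $j$ do not divide $f$. Then there is $g$ coprime to $f$ such that all the partial quotients of $g/f$ have degree at most $2j-1$, except possibly those in a final segment of total degree at most $N+2j-1$.
\end{Thm}

\begin{proof}
We combine Proposition~\ref{pigeon} with~\eqref{either}. Since $f$ has no repeated factors, $\deg\delta=0$.
\end{proof}

\begin{Cor}
Let $0\leq N<d$. Consider the monic squarefree polynomials of degree $d$ which are nonzero at two or more points of $k$. All but at most $\frac d2q^{d-N}$ of them are denominators of reduced fractions whose first $d-N-1$ partial quotients are linear.
\end{Cor}

\begin{proof}
If $\iota_N(f)=1$, the claim is Theorem~\ref{bulk} with $j=1$. Otherwise there is an idempotent $\epsilon\ne0,1$ of degree less than $d-N$. It determines a factorization $f=f_1f_2$ into monic nonconstant factors such that $\epsilon=af_1$ and $af_1\equiv1\bmod f_2$. Replacing $\epsilon$ by $\epsilon+1$ if necessary, we may assume $m:=\deg f_2\leq d/2$. We have $\deg a<m-N$.

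For a given $m$ there are $q^m$ choices of $f_2$, and at most $q^{m-N}$ choices of $a\ne0$. The congruence then leaves at most $q^{d-2m}$ choices of $f_1$. It remains to sum over $1\leq m\leq d/2$.
\end{proof}

\subsection{Primes of odd degree}
When $f$ is defined over a subfield, condition (a) of Definition~\ref{cert} may hold automatically, whatever the number of prime factors.

\begin{Thm}\label{odd}
Let $k$ be a quadratic extension of $k_0$. Suppose that $f\in k_0[x]$, and that all the prime factors of $f$ over $k_0$ have odd degrees. Then over $k$ we have $z(f)\leq2$. If $f$ has no repeated linear factor, then $z(f)=1$.
\end{Thm}

\begin{proof}
We choose $\theta\in k\setminus k_0$, and let $D\in k_0[x]$ be its minimal polynomial. It has degree $2$, so it is coprime to $f$. For $n\in k_0[x]$ of degree at most $1$ we set $\phi=n/(Df)$.

Every prime factor $P$ of $f$ over $k_0$ remains prime over $k$, because its degree is odd. Hence $\phi_P\in k_0(x)$, and $\res\phi_P\in k_0$. The trace from $k$ to $k_0$ vanishes on $k_0$, so $\inv_P\phi=0$. Furthermore,
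$$\inv_{x-\theta}\phi=\Tr\frac{n(\theta)}{D'(\theta)f(\theta)},$$
and $n(\theta)$ runs through the whole of $k$. Thus $(D,n)$ is a certificate for a suitable $n$. In Proposition~\ref{crit} we have $\deg\delta\leq1$, and $\deg\delta=0$ if no linear factor of $f$ is repeated.
\end{proof}

\section{The limit of the method}\label{stop}

\subsection{Denominators without small certificates}
To deduce $z(f)\leq M$ from the last assertion of Proposition~\ref{crit}, we need a certificate with $\deg D\leq M+1$ and $\deg n\leq M$. Such a certificate need not exist once $\omega$ is somewhat larger than $2rM$. To see this we use Dirichlet's theorem for $A$: every invertible residue class modulo a nonconstant polynomial contains infinitely many primes~\cite[Chapter~4]{ro}.

\begin{Prop}\label{limit}
Let $M\geq1$ and $\omega\geq2r(M+1)+2$. There is a squarefree polynomial with $\omega$ prime factors which has no certificate $(D,n)$ with $\deg D\leq M+1$ and $\deg n\leq M$.
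\end{Prop}

\begin{proof}
Let $H$ be the set of nonzero fractions $n/D$ satisfying these degree bounds, with $D$ monic. We have $|H|<2q^{2M+2}\leq2^{\omega-1}$. We choose distinct primes $P_1,\dots,P_{\omega-1}$ of degree greater than $M+1$. Every $h\in H$ is a unit at each of them.

For fixed $h$ and $i$, the map $a\mapsto\inv_{P_i}(ah/P_i)$ is a nonzero $\BF_2$-linear form on $A/P_iA$. It therefore vanishes on fewer than half of the invertible elements. So for fixed $h$, all these forms vanish simultaneously on a proportion less than $2^{1-\omega}$ of the tuples $(a_i)\in\prod_i(A/P_iA)^\times$. Hence there is a tuple such that every $h\in H$ satisfies $\inv_{P_i}(a_ih/P_i)=1$ for some $i$.

By Dirichlet's theorem we can choose a further prime $P_\omega$ such that $f=P_1\cdots P_\omega$ satisfies $a_if/P_i\equiv1\bmod P_i$ for all $i<\omega$. Then $\inv_{P_i}(h/f)=\inv_{P_i}(a_ih/P_i)$, and no $h\in H$ satisfies Definition~\ref{cert}(a).
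\end{proof}

\subsection{What remains open}
For a fixed field, the bound~\eqref{bound} thus has the best order in $\omega$ that Proposition~\ref{crit} can supply. Proposition~\ref{limit} gives no lower bound on $z(f)$ itself. We leave open the conjecture for general denominators with many prime factors, as well as the case of odd characteristic.

\end{document}
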